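\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}
\newcommand\cl{\operatorname{cl}}

\begin{document}
\title{Obstructions for matroids of sublinear path-width:\\
a separator theorem for all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the separator theorem of Alon, Seymour, and Thomas, $n$-vertex graphs
excluding a fixed minor have path-width $O(\sqrt n)$. We extend this theorem
to arbitrary matroids, with no assumption of representability. For every $t$
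there is $c$ such that a matroid of rank $r$ has path-width at most
$c\sqrt r$, unless it or its dual has a minor isomorphic to the uniform
matroid $U_{t,2t}$, the cycle matroid of $K_t$, or the bicircular matroid of
$K_t$.

Each of these obstructions forces linear width. Thus, in every minor-closed
class of matroids, the largest path-width of a member with at most $n$
elements is either $O(\sqrt n)$ or $\Theta(n)$, and we determine which case
occurs. Over a finite field, the largest branch-width is $O(1)$,
$\Theta(\sqrt n)$, or $\Theta(n)$. We also show that, in the absence of the
same obstructions, the product of the girth and the corank is $O(n)$.
\end{abstract}

\section{Introduction}
The \emph{path-width} of a matroid $M$ is the least $k$ for which the
elements of $M$ can be ordered so that every initial segment $X$ satisfies
$\lambda_M(X)\le k$, where
\[
 \lambda_M(X)=r_M(X)+r_M(E(M)-X)-r(M).
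\]
Using a cubic tree in place of a linear order gives the \emph{branch-width}.
Given a minor-closed class, one would like to tell how large these parameters
can be from the matroids that the class omits.

For graphs this is well understood. Robertson and Seymour~\cite{RS1986} showed
that a minor-closed class has bounded tree-width exactly when it omits a
planar graph. Extending the planar separator theorem of Lipton and
Tarjan~\cite{LT1979}, Alon, Seymour, and Thomas~\cite{AST1990} showed that in
every proper minor-closed class, graphs on $n$ vertices have tree-width, and
indeed path-width, $O(\sqrt n)$. So the tree-width in a minor-closed class is
bounded, or grows like $\sqrt n$, or grows like~$n$.

For matroids, research has concentrated on the lower end of this scale.
Geelen, Gerards, Robertson, and Whittle~\cite{GGRW2003} bounded the size of
the excluded minors for branch-width at most~$k$. Kant\'e, Kim, Kwon, and
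Oum~\cite{KKKO} did the same for path-width at most $k$, among matroids
representable over a fixed finite field. Over such a field, Geelen, Gerards,
and Whittle~\cite{GGW2007} proved that excluding a planar graph bounds the
branch-width. Johnson, Robertson, and Seymour conjectured a version for all
matroids, see~\cite[Conjecture 5.8]{GHMO2021}. None of these statements limits
the width in a class that contains all planar graphs.

Our main theorem settles the upper end of the scale, for all matroids. We
write $M(G)$ for the cycle matroid of a graph $G$ and $B(G)$ for its
\emph{bicircular matroid}, in which a set of edges is independent if each of
its components has at most one cycle.

\begin{theorem}\label{thm:main}
For every positive integer $t$ there is $c$ such that the following holds. If
a matroid $M$ has no minor isomorphic to
\[
 U_{t,2t},\quad M(K_t),\quad M(K_t)^*,\quad B(K_t),\quad\text{or}\quad B(K_t)^*,
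\]
then the path-width and the branch-width of $M$ are at most $c\sqrt{r(M)}$.
\end{theorem}

Planar grids show that the square root is best possible. Moreover, each of
the five families has minors whose branch-width is linear in their size. We
therefore obtain a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal C$ be a minor-closed class of matroids. If $\mathcal C$ contains
all uniform matroids, all graphic matroids, all cographic matroids, all
bicircular matroids, or the duals of all bicircular matroids, then the largest
path-width of a member of $\mathcal C$ with at most $n$ elements is
$\Theta(n)$. Otherwise it is $O(\sqrt n)$. The same holds for branch-width.
\end{corollary}

Over a finite field, this completes the analogy with graphs.

\begin{corollary}\label{cor:field}
Let $\mathcal C$ be a minor-closed class of matroids representable over a
finite field~$\F$. The largest branch-width of a member of $\mathcal C$ with
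at most $n$ elements is
\begin{enumerate}[(i)]
\item $O(1)$, if $\mathcal C$ omits the cycle matroid of some planar graph,
\item $\Theta(n)$, if $\mathcal C$ contains all graphic or all cographic
matroids, and
\item $\Theta(\sqrt n)$ in every other case.
\end{enumerate}
\end{corollary}

Kashyap~\cite{Kashyap2008} identified the path-width of a represented matroid
with the trellis-width of the corresponding linear code. So in a minor-closed
family of codes over $\F$ that omits a graphic and a cographic code, every code
of dimension $k$ has, after permuting its coordinates, a trellis with
$\abs\F^{O(\sqrt k)}$ states at each level. The binary case also has a
consequence for graphs.

\begin{corollary}\label{cor:pivot}
For fixed $t$, every bipartite graph on $n$ vertices with no pivot-minor
isomorphic to the $1$-subdivision of $K_t$ has linear rank-width $O(\sqrt n)$.
\end{corollary}

To our knowledge, Theorem~\ref{thm:main} is new even for binary matroids. Over
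a finite field one would expect it to follow from the matroid minors structure
theory of Geelen, Gerards, and Whittle, see~\cite{GGW2007b}. We do not use that
theory. Our constant $c$ comes from Ramsey's theorem and compactness, and we do
not estimate it.

An intermediate result may be of separate interest. The \emph{girth} of a
matroid is the size of a smallest circuit, and its \emph{corank} is the rank of
its dual.

\begin{theorem}\label{thm:girth}
For every positive integer $t$ there is $c$ such that every $n$-element
matroid of corank $\nu\ge1$ with none of the five minors in
Theorem~\ref{thm:main} has girth at most $cn/\nu$.
\end{theorem}

For graphs, this is close to the theorem of Thomassen~\cite{Thomassen1983} that
minimum degree three and large girth force a large clique minor. Davies,
Hatzel, Knauer, McCarty, and Ueckerdt~\cite{DHKMU} extended Thomassen's theorem
to matroids over a finite field. In that setting Theorem~\ref{thm:girth} can be
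derived from the density theorem of Geelen and Whittle~\cite{GW2003} and the
packing lemma of Haussler~\cite{Haussler1995}. For general matroids we need a
different argument.

The proof has three steps. First, we define a configuration called a
\emph{web}, in which many small connected sets are each attached to the same
few connected sets, called hubs. We show that a large web forces one of the
five minors. Second, we show that if every minor of corank at least $s$ has a
circuit of size at most $s$, then branch-width much larger than $s$ yields a
web. The web is assembled from short circuits, because contracting a short
circuit costs little connectivity. Third, we find the short circuits. A density
theorem of Geelen and Nelson gives $s=n^{1-\varepsilon}$, and hence a weak
separator theorem. We then alternate random contraction with this weak theorem
to shrink a matroid of large girth to bounded size, at a total loss of a
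constant factor. This proves Theorem~\ref{thm:girth}, which allows us to repeat
the second step with $s=O(\sqrt r)$.

Several ingredients have precedents. Linking many connected sets to obtain a
clique is a standard part of proofs of grid theorems~\cite{DGJT1999,GGW2007}.
Our homogeneous configurations are in the spirit of the constellations of
Geelen, Kwon, McCarty, and Wollan~\cite{GKMW2023}. The random sampling is of the
kind used by Karger~\cite{Karger1998}, and cutting a structure into small parts
by repeated separation goes back to Lipton and Tarjan~\cite{LT1980}.

Section~\ref{sec:prelim} collects definitions and the results that we quote.
Sections~\ref{sec:patterns} and~\ref{sec:webs} carry out the first step,
Section~\ref{sec:finding} the second, and Section~\ref{sec:girth} the third.
Theorem~\ref{thm:main} and its corollaries are deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
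We follow Oxley~\cite{Oxley2011} for matroid terminology, and write $X+e$ and
$X-e$ for $X\cup\{e\}$ and $X-\{e\}$. The \emph{nullity} of $X$ is
$\nu_M(X)=\abs X-r_M(X)$.

\subsection{The excluded minors}
Each of the five matroids in Theorem~\ref{thm:main} is a minor of the
corresponding matroid for $t+1$. So we fix $t\ge4$ for the rest of the paper,
and let $\M$ be the class of matroids with none of the five minors. All
constants may depend on $t$. The class $\M$ is closed under minors and duality.
It is also closed under series extensions, because none of the five matroids
has a cocircuit of size at most two.

Geelen and Kabell~\cite{GK2009} proved that a matroid of sufficiently large
rank, in terms of $k$ and~$t$, has either $k$ disjoint cocircuits or a minor
isomorphic to $U_{t,2t}$, $M(K_t)$, or $B(K_t)$. We need the case $k=2$.

\begin{theorem}[Geelen and Kabell~\cite{GK2009}]\label{thm:gk}
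There is a positive integer $r_0$ such that the ground set of every matroid in
$\M$ of rank at least $r_0$ is the union of two non-spanning sets.
\end{theorem}

\begin{theorem}[Geelen and Nelson~\cite{GN2015}]\label{thm:gn}
Let $\mathcal C$ be a minor-closed class that omits a uniform matroid of rank
$t$. Either $\mathcal C$ contains all matroids representable over some finite
field, or there is a positive integer $d$ such that every member of
$\mathcal C$ of rank $r\ge1$ is covered by at most $r^d$ sets of rank less
than~$t$.
\end{theorem}

The second outcome holds for $\M$, since $M(K_t)$ is representable over every
field. Hence, for a fixed $d$,
\begin{equation}\label{eq:density}
 \abs{E(M)}\le t\cdot r(M)^d
 \quad\text{if $M\in\M$ has no circuit of size at most $t$.}
\end{equation}

We will also use the following form of ear-decomposition.

\begin{lemma}\label{lem:ears}
Let $I$ be a set of at least two elements of a connected matroid $N$. Then $I$
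is contained in a set $Q$ such that $N|Q$ is connected and $\nu_N(Q)<\abs I$.
\end{lemma}
\begin{proof}
Start with one element of $I$ as $Q$. Given $e\in I-Q$, choose a minimal
$J\subseteq E(N)-Q-e$ with $e\in\cl(Q\cup J)-\cl(J)$. Such a set exists because
some circuit contains $e$ and meets $Q$. By minimality, $J$ is independent in
$N/Q$. A circuit $C$ with $e\in C\subseteq (Q\cup J)+e$ must meet $Q$. So
$N|(Q\cup C)$ is connected and $\nu_N(Q\cup C)\le\nu_N(Q)+1$. Replace $Q$ by
$Q\cup C$ and repeat.
\end{proof}

\subsection{Branch-width and tangles}
If $N$ is a minor of $M$, then $\lambda_N(X\cap E(N))\le\lambda_M(X)$ for all
$X\subseteq E(M)$. In the other direction,
\begin{equation}\label{eq:minor}
 \lambda_M(X)\le\lambda_N(X)+\lambda_M(E(N))\quad\text{for all }X\subseteq E(N),
\end{equation}
see~\cite[Section 2]{GHMO2021}.

A \emph{branch-decomposition} of $M$ is a tree with all degrees $1$ or $3$
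whose leaves are the elements of $M$. Each edge induces a partition $(X,Y)$ of
$E(M)$, and the width of the tree is the largest of the values $\lambda_M(X)$.
The branch-width is the least width of such a tree, or $0$ if
$\abs{E(M)}\le1$. It is at most the path-width, unless the latter is~$0$. We
use the following standard property of cubic trees.

\begin{lemma}\label{lem:balanced}
If $M$ has branch-width at most $w$, and $Z\subseteq E(M)$ has at least two
elements, then there is a partition $(X,Y)$ of $E(M)$ with $\lambda_M(X)\le w$
and $\abs{X\cap Z},\abs{Y\cap Z}\le\frac23\abs Z$.
\end{lemma}

A \emph{tangle of order $\theta$} in $M$ is a family $\T$ of sets $X$ with
$\lambda_M(X)<\theta$ such that
\begin{itemize}
\item if $\lambda_M(X)<\theta$, then $X$ or $E(M)-X$ belongs to $\T$,
\item no three members of $\T$, not necessarily distinct, cover $E(M)$, and
\item $E(M)-e\notin\T$ for every element $e$.
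\end{itemize}
Its \emph{rank function} $\tau$ maps $X$ to the least value of $\lambda_M(Y)$
with $X\subseteq Y\in\T$, or to $\theta$ if there is no such~$Y$.

\begin{theorem}[Robertson and Seymour~\cite{RS1991}; Geelen, Gerards,
Robertson, and Whittle~\cite{GGRW2006}]\label{thm:tangle}
A matroid of branch-width $\theta\ge2$ has a tangle of order $\theta$. The rank
function of a tangle of order $\theta$ is the rank function of a matroid of
rank $\theta$.
\end{theorem}

\subsection{Fundamental graphs and pivoting}
Although our matroids need not be representable, it helps to treat them like
matrices, as in the linking systems of Schrijver~\cite{Schrijver1979} and the
twisted matroids of Geelen, Gerards, and Kapoor~\cite{GGK2000}. A \emph{based
matroid} is a matroid $M$ with a distinguished base $B$. The elements of $B$
are \emph{rows} and the other elements are \emph{columns}. For
$X,Y\subseteq E(M)$, let
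\[
 \rho(X,Y)=r_M\bigl((B-X)\cup(Y-B)\bigr)-\abs{B-X}.
\]
This depends only on the rows in $X$ and the columns in $Y$. If $M$ is
represented by a matrix $(I\ A)$, then it is the rank of the corresponding
submatrix of $A$. A row $x$ and a column $y$ are \emph{adjacent} if
$\rho(\{x\},\{y\})=1$, that is, if $x$ is in the fundamental circuit of $y$.
This defines the bipartite \emph{fundamental graph}.

For $Z\subseteq E(M)$, let $M[Z]$ be the minor $(M/(B-Z))|Z$ with base
$B\cap Z$. Its function $\rho$ is the restriction of that of $M$. We say that
$Z$ is \emph{connected} if $M[Z]$ is connected, or equivalently if $Z$ induces
a connected subgraph of the fundamental graph. A set $T$ is
\emph{nonsingular} if $B\triangle T$ is a base, that is, if
$\rho(T,T)=\abs T/2$. \emph{Pivoting} on $T$ replaces $B$ by $B\triangle T$,
and we write $\rho'$ for the resulting function. Pivoting inside $Z$ leaves the
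matroid $M[Z]$ unchanged, and can turn any base of $M[Z]$ into its set of rows.

The following facts are direct consequences of the definitions and the
submodularity of~$r_M$.
\begin{enumerate}[({P}1)]
\item The function $\rho(X,\cdot)$ is the rank function of $M/(B-X)$ on the
columns. Passing to $M^*$ with base $E(M)-B$ interchanges the two arguments, so
$\rho(\cdot,Y)$ is the rank function of a matroid on the rows.
\item For disjoint $X$ and $Y$, the number
$\lambda(X,Y):=\rho(X,Y)+\rho(Y,X)$ equals $\lambda_{M[X\cup Y]}(X)$. So it is
unchanged by pivoting inside $X\cup Y$.
\item $\rho(X\cup X',Y\cup Y')\ge\rho(X,Y)+\rho(X',Y')-\rho(X',Y)$.
\item If we pivot on $T$, and $X$ and $Y$ are disjoint from $T$, then
\[\rho'(X,Y)=\rho(X\cup T,Y\cup T)-\abs T/2.\]
If moreover no row of $X$, or no column of $Y$, has a neighbor in $T$, then
$\rho'(X,Y)=\rho(X,Y)$. An element outside $T$ with no neighbor in $T$ keeps its
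set of neighbors.
\end{enumerate}
A sequence $A_1,\ldots,A_m$ of disjoint sets is \emph{triangular} if no row of
$A_j$ is adjacent to a column of $A_i$ for $i<j$. From (P4) we obtain one more
fact.
\begin{enumerate}[({P}1)]
\setcounter{enumi}{4}
\item Pivoting inside one term $A_k$ of a triangular sequence keeps the
sequence triangular, and changes neither $M[A_1\cup\cdots\cup A_{k-1}]$ nor
$M[A_{k+1}\cup\cdots\cup A_m]$.
\end{enumerate}

The next lemma says that pivoting inside a connected set can bring many of its
neighbors close together.

\begin{lemma}\label{lem:star}
Let $a\ge2$, and let $N$ be a connected matroid with at least two elements. For
$1\le i\le a^3$, let $N_i$ be an extension of $N$ by one element $x_i$ that is
neither a loop nor a coloop. Then there are a base of $N$ and a column $h$ of
$N$ such that, for at least $a$ indices $i$, the columns $x_i$ and $h$ have a
common neighbor in $N_i$.
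\end{lemma}
\begin{proof}
Every row of $N$ has a neighbor in $N$. So we are also done if, for some base,
one row is adjacent to $a$ of the $x_i$.

Fix a base of $N$, and let $R_i\ne\emptyset$ be the set of neighbors of $x_i$.
Let $Z\subseteq E(N)$ be a minimal connected set meeting every $R_i$. We may
assume that $\abs Z\ge2$. We will only pivot inside $Z$. Take a breadth-first
spanning tree of the graph induced by $Z$, rooted at a row. By minimality, each
leaf $z$ satisfies $R_i\cap Z=\{z\}$ for some $i$. Then $z$ is a row and is
parallel to $x_i$ in $N_i[Z+x_i]$, and different leaves give different indices.

Suppose that there are at least $a^2$ leaves. Any element of a connected
matroid can be deleted or contracted so that the result is
connected~\cite[Theorem 4.3.1]{Oxley2011}. So $N[Z]$ has a connected minor whose
ground set is the set of leaves. Lemos and Oxley~\cite{LO2001} proved that a
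connected matroid with at least two elements, whose circuits and cocircuits
have size at most $a$, has at most $a^2/2$ elements. Hence $N[Z]$ has a circuit
or a cocircuit $C$ containing more than $a$ leaves. If $C$ is a circuit, choose
$h\in C$ and a base of $N[Z]$ containing $C-h$. Each leaf in $C-h$ is then
adjacent both to $h$ and to its element $x_i$. If $C$ is a cocircuit, choose a
base of $N[Z]$ meeting $C$ in one element $w$. Then $w$ is adjacent to the
element $x_i$ of every leaf in $C$.

So suppose that there are fewer than $a^2$ leaves. Then some path
$P=w_0y_1w_1\cdots y_jw_j$ from the root to a leaf meets at least $a$ of the
sets $R_i$. This path is induced and its ends are rows. Each
$\{w_{k-1},y_k,w_k\}$ is a circuit of $N[P]$. So deleting any one element from
$C=\{w_0,y_1,\ldots,y_j,w_j\}$ leaves a base of $N[P]$, and $C$ is a spanning
circuit. Pivot inside $P$ so that its rows are $C-w_0$. Now $h=w_0$ is adjacent
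to every row in $P$. If $R_i$ meets $P$, then $x_i$ is not a loop of
$N_i[P+x_i]$, so it still has a neighbor in~$P$.
\end{proof}

\section{Patterns}\label{sec:patterns}
\subsection{Connected sets on common rows}
The cliques in Theorem~\ref{thm:main} arise from the following situation.

\begin{lemma}\label{lem:round}
There is an integer $m_0$ such that no based matroid in $\M$ has disjoint sets
$R,Z_1,\ldots,Z_{m_0}$ for which $R$ consists of $r_0$ rows, each $Z_i$ is
connected, there are no edges between distinct sets $Z_i$, and
$\rho(R,Z_i)=r_0$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that $M\in\M$ has such sets. We use the sets $Z_i$ one at a time: we
pivot inside $Z_i$, keep one of its columns, and discard the rest. By (P4), this
does not change $M[E(M)-Z_i]$, and it creates no edges between $Z_i$ and another
$Z_j$. Let $Y$ be the set of columns kept so far. The matroid $M[R\cup Y]$ has
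rank $r_0$, and each step extends it by one element.

We claim that, given two non-spanning sets $F_1,F_2$ of $M[R\cup Y]$ and an
unused set $Z=Z_i$, the new element can be chosen outside the closures of both
$F_1$ and $F_2$. We work in $M'=M[R\cup Y\cup Z]$, in which $R$ spans $Y$. Let
$D$ be the current set of rows in $Z$. For $k\in\{1,2\}$, call a column
$y\in Z$ \emph{$k$-free} if $y\notin\cl(F_k\cup D)$. By (P2), the equality
$\rho(R,Z)=r_0$ survives all pivots inside $Z$. So the columns of $Z$ span
$M'/D$, and $k$-free columns always exist.

Choose $D$, and a path $y_0x_1y_1\cdots x_jy_j$ in $Z$ from a $1$-free column to
a $2$-free column, so that $j$ is minimum. Suppose that $j\ge1$. Then $y_j$ is
not $1$-free and $y_{j-1}$ is not $2$-free. Let $D'=D-x_j+y_j$. We have
$\cl(F_1\cup D')\subseteq\cl(F_1\cup D)$, so $y_0$ is $1$-free for $D'$. Since
$y_{j-1}$ is adjacent to $x_j$, it is not in $\cl(F_2\cup(D-x_j))$. If it were
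in $\cl(F_2\cup D')$, then the exchange property would give
\[
 y_j\in\cl\bigl(F_2\cup(D-x_j+y_{j-1})\bigr)\subseteq\cl(F_2\cup D),
\]
which is false. So $y_{j-1}$ is $2$-free for $D'$. The rows
$x_1,\ldots,x_{j-1}$ are not adjacent to $y_j$, so they keep their neighbors
when we pivot on $\{x_j,y_j\}$. This contradicts the choice of $j$. Hence $j=0$,
which proves the claim.

Call a partition $(F_1,F_2)$ of $R\cup Y$ \emph{bad} if neither part spans
$M[R\cup Y]$. In one round, apply the claim once to each partition that is bad
at the start of the round. This increases the minimum of $r(F_1)+r(F_2)$ over
all bad partitions. After $2r_0$ rounds no bad partition is left, contrary to
Theorem~\ref{thm:gk}. The number of sets $Z_i$ used is bounded in terms
of~$r_0$.
\end{proof}

\subsection{Homogeneous sequences}
Let $S$ and $V$ be finite sets, whose members we call \emph{constants} and
\emph{tracks}. A \emph{pattern} assigns to each finite $I\subseteq\Q$ a based
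matroid $M_I\in\M$ on $S\cup(V\times I)$ such that
\begin{itemize}
\item $M_I=M_J[S\cup(V\times I)]$ whenever $I\subseteq J$, and
\item every increasing bijection $I\to J$ induces an isomorphism $M_I\to M_J$ of
based matroids, fixing $S$ pointwise.
\end{itemize}
We call the second property \emph{homogeneity}. It implies that each track
consists only of rows or only of columns. The \emph{time} of $(v,i)$ is $i$. The
function $\rho$ is well defined on finite subsets of $S\cup(V\times\Q)$, and we
extend it to infinite sets by taking suprema. For $U\subseteq V$ we write
\[
 U_i=U\times\{i\},\qquad U^-=U\times\Q_{<0},\qquad U^+=U\times\Q_{>0}.
\]

\begin{lemma}\label{lem:ramsey}
Suppose that for infinitely many $b$ we are given a based matroid $N_b\in\M$ on
$S\cup(V\times\{1,\ldots,b\})$. Then there is a pattern in which each $M_I$ is,
after an increasing relabeling of the times, of the form
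$N_b[S\cup(V\times J)]$.
\end{lemma}
\begin{proof}
Color each $J\subseteq\{1,\ldots,b\}$ by the based matroid
$N_b[S\cup(V\times J)]$, with its times relabeled as $1,\ldots,\abs J$. There
are finitely many colors for each value of $\abs J$. By Ramsey's theorem, for
every $k$ there are $b$ and a $k$-subset of $\{1,\ldots,b\}$ in which any two
subsets of equal size have equal colors. K\"onig's lemma gives one compatible
choice of colors for all sizes.
\end{proof}

\begin{lemma}\label{lem:track}
In a pattern, let $I\subseteq\Q$ be an open interval, possibly unbounded, and let
$X$ be a set none of whose elements has its time in $I$. Then for all
$U\subseteq V$ and $i\in I$,
\[
 \rho(X,U\times I)\le t\,\rho(X,U_i)\quad\text{and}\quad
 \rho(U\times I,X)\le t\,\rho(U_i,X).
\]
\end{lemma}
\begin{proof}
By duality it is enough to prove the first inequality, and we may assume that
$X$ is finite. Consider the rank function $\rho(X,\cdot)$. For a track $v$ of
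columns, the rank of a finite subset of $\{v\}\times I$ depends only on its
size. So these subsets are uniform matroids of bounded rank and unbounded size.
As $U_{t,2t}$ is excluded, $\{v\}\times I$ has rank less than $t$. Now choose
$\rho(X,U_i)$ tracks whose elements span the columns of $U_i$. By homogeneity,
the same tracks do so at every time in $I$.
\end{proof}

A pattern is \emph{triangular} if $\rho(V^+,V^-)=0$, that is, if no row is
adjacent to a column of an earlier time. We regard $V$ as a graph by
identifying it with $V_0$. For $U\subseteq V$, let
\[
 \alpha(U)=\rho(S\cup V^-,U^+)\quad\text{and}\quad
 \beta(U)=\rho(U^-,S\cup V^+).
\]
Both are at most $t\abs U$ by Lemma~\ref{lem:track}. Note that $\alpha(U)$
depends only on the tracks of columns in $U$, and $\beta(U)$ only on the tracks
of rows. Let $f(x)=t(r_0+tx)$.

\begin{lemma}\label{lem:balance}
In a triangular pattern, every connected set $U\subseteq V$ satisfies
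$\alpha(U)\le f(\beta(U))$ and $\beta(U)\le f(\alpha(U))$.
\end{lemma}
\begin{proof}
Dualizing and reversing time interchanges $\alpha$ and $\beta$, so we prove the
first inequality. Let $u=\rho(U^-,U^+)\le\beta(U)$, and suppose that
$\alpha(U)>f(u)$. By Lemma~\ref{lem:track}, there is a finite set
$R\subseteq S\cup V^-$ of rows with $\rho(R,U_i)\ge r_0+tu$ for all $i>0$.

Choose a nonsingular set with $u$ rows in $U^-$ and $u$ columns in $U^+$. Let
$m$ be large. For $1\le i<m$, let $T_i$ be a copy of this set obtained by an
increasing relabeling of its times into the interval $(i,i+1)$. The sequence
$U_1,T_1,U_2,\ldots,T_{m-1},U_m$ is triangular. By (P5) we can pivot on all the
sets $T_i$, in any order. Afterwards each $U_i$ is still connected, and no row
of $U_j$ is adjacent to a column of $U_i$ for $i<j$.

Let $x\in U_i$ be a row and $y\in U_j$ a column, where $i<j$. By (P5), only the
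pivot on $T'=T_i\cup\cdots\cup T_{j-1}$ affects their adjacency. The rows of
$T_i+x$ are earlier than all columns of $T'+y$, so $\rho(T_i+x,T'+y)\le u$.
Hence $\rho(T'+x,T'+y)\le(j-i)u$, and by (P4) the elements $x$ and $y$ are not
adjacent after the pivots. Thus no edges are left between distinct sets $U_i$.

Let $T=T_1\cup\cdots\cup T_{m-1}$. Its columns lie on at most $u$ tracks, so
$\rho(R,T)\le tu$ by Lemma~\ref{lem:track}. By (P3) and (P4),
\[
 \rho'(R,U_i)\ge\rho(R,U_i)-\rho(R,T)\ge r_0.
\]
If $m$ is large enough, then a single $r_0$-subset $R'$ of $R$ satisfies
$\rho'(R',U_i)=r_0$ for $m_0$ values of $i$. This contradicts
Lemma~\ref{lem:round}.
\end{proof}

\begin{lemma}\label{lem:ball}
There is a positive integer $c_0$ such that, in every triangular pattern, every
set $A\subseteq V_0$ contained in a ball of radius three in $V_0$ satisfies
$\lambda(A,S)\le c_0$.
\end{lemma}
\begin{proof}
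A ball of radius zero has $\alpha,\beta\le t$. Since the graph is bipartite,
increasing the radius by one adds only rows or only columns, and so leaves one
of $\alpha$ and $\beta$ unchanged. Lemma~\ref{lem:balance} then bounds the
other. So a ball $U$ of radius three has $\alpha(U),\beta(U)\le f(f(f(t)))$. For
$A\subseteq U_0$, homogeneity gives $\lambda(A,S)\le\alpha(U)+\beta(U)$.
\end{proof}

\section{Webs}\label{sec:webs}
An \emph{$(a,b)$-web} in a based matroid with base $B$ is a triangular sequence
\[Q_1,\ldots,Q_a,Z_1,\ldots,Z_b\]
with the following properties.
\begin{enumerate}[({W}1)]
\item Each $Q_l$ is connected and has at least two elements.
\item Each $Z_i$ consists of distinct columns $g_i,x_{i1},\ldots,x_{ia}$ and at
most $a$ rows, and each $x_{il}$ has a common neighbor with $g_i$ in $Z_i$.
\item For all $i$ and $l$, the element $x_{il}$ is not spanned by
\[
 \bigl(B\cup Q_1\cup\cdots\cup Q_a\cup\{x_{im}:m>l\}\bigr)-Q_l.
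\]
\end{enumerate}
Condition (W3) says that $x_{il}$ is attached to $Q_l$ in a way that cannot be
cancelled by the other sets $Q_m$ or by the columns $x_{im}$ with $m>l$. By
(P5), a web remains a web after pivoting inside one of the sets $Q_l$.

\begin{proposition}\label{prop:web}
There are integers $a,b\ge2$ such that no based matroid in $\M$ has an
$(a,b)$-web.
\end{proposition}
\begin{proof}
Let $a=(t+2)c_0+1$, and suppose that there are $(a,b)$-webs for arbitrarily
large~$b$. We will discard some of the sets $Z_i$ a bounded number of times,
always keeping a number that tends to infinity with $b$.

We first simplify the sets $Q_l$. For $l=a,a-1,\ldots,1$ in turn, we find a
column $h_l\in Q_l$, and for each remaining $i$ a row $w_{il}\in Q_l$ adjacent
to $h_l$, such that
\[
 T_{il}=\{w_{im},x_{im}:m\ge l\}\quad\text{is nonsingular.}
\]
Suppose that the sets $T_{i,l+1}$ have been found, where $T_{i,a+1}=\emptyset$.
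For each $i$ separately, let $N_i$ be the matroid $M[Q_l+x_{il}]$ taken with
respect to the base $B\triangle T_{i,l+1}$. No column of $Q_l$ has a neighbor in
$T_{i,l+1}$. So by (P4), $N_i$ is an extension of the original $M[Q_l]$ by the
column $x_{il}$. By (W3), this column is not a loop. Lemma~\ref{lem:star} gives
a new base of $M[Q_l]$, a column $h_l$, and for many $i$ a common neighbor
$w_{il}$ of $h_l$ and $x_{il}$ in $N_i$. Pivot inside $Q_l$ to this base. The
adjacency of $w_{il}$ and $x_{il}$ in $N_i$ says precisely that $T_{il}$ is
nonsingular. The earlier choices are unaffected, by (P5).

Passing to a subsequence, we may assume that the sets $Z_i$ have equal size and
that, for each $l$, the rows $w_{il}$ are either all equal or all distinct. Let
$K$ be the set of the rows of the first kind, and let $H=\{h_1,\ldots,h_a\}$.
We may assume that these choices are the same for infinitely many $b$. Apply
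Lemma~\ref{lem:ramsey} with constants $S=H\cup K$, where the elements of time
$i$ are those of $Z_i$ and the rows $w_{il}$ of the second kind. We obtain a
pattern with a corresponding partition $V=Z\cup W$ of its tracks. Let $A$ be the
set of all columns of time $0$, so $A\subseteq Z_0$. The pattern has the
following properties.
\begin{enumerate}[(i)]
\item No row of $Z_0$ is adjacent to a column of an earlier time.
\item Every element of $A$ has a common neighbor with $g_0$ in $Z_0$.
\item $\rho(K,A)=\abs K$ and $\rho(W_0,A)=a-\abs K$.
\item $\rho(W',H)=\abs{W'}$ for every $W'\subseteq W_0$.
\end{enumerate}
Here (iii) holds because $T_{i1}$ is nonsingular. Property (iv) follows from
(P3), because $w_{il}$ is adjacent to $h_l$ but not to $h_m$ for $m<l$.

Next we make the pattern triangular. Let $k=\rho(V^+,V^-)$, which is finite by
Lemma~\ref{lem:track}. Choose a nonsingular set $T$ with $k$ rows at times
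greater than $1$ and $k$ columns at times less than $-1$. Pivot on $T$, add $T$
to the constants, and keep only the times in $(-1,1)$, an ordered set isomorphic
to $\Q$. The result is a pattern. It is triangular by (P4) and the definition
of~$k$. We write $\rho$ for the function before this pivot and $\rho'$ for the
function after it. By (P2), the numbers $\lambda(\,\cdot\,,S\cup T)$ can be
computed from either.

By (i), the rows of $Z_0$ keep their neighbors. So (ii) still holds, and
Lemma~\ref{lem:ball} gives
\[
 \rho(S\cup T,A)=\lambda(A,S\cup T)\le c_0.
\]
Thus $\abs K\le c_0$ by (iii). Lemma~\ref{lem:track}, applied to the rows of $T$
and the interval $(-\infty,1)$, gives $k\le t\,\rho(T,A)\le tc_0$. By (iii) and
(P4),
\[
 \rho'(W_0,A)\ge a-\abs K-k>c_0.
\]
So the set $W'$ of rows in $W_0$ that have a neighbor in $A$ after the pivot has
more than $c_0$ elements. All of them are within distance three of $g_0$. By
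(iv) and Lemma~\ref{lem:ball},
\[
 \abs{W'}=\rho(W',H)\le\lambda(W',S\cup T)\le c_0,
\]
a contradiction.
\end{proof}

\section{Finding a web}\label{sec:finding}
In this section we reduce bounds on the branch-width to the existence of short
circuits.

\begin{proposition}\label{prop:reduction}
There is a constant $c_1$ with the following property. Let $M\in\M$ and let
$s\ge2$ be an integer. If every minor of $M$ of corank at least $s$ has a
circuit of size at most $s$, then the branch-width of $M$ is less than $c_1s$.
\end{proposition}

Throughout the section, $M$ and $s$ are as in this statement, and $E=E(M)$. We
assume that $k\ge4s$ is an integer, and that $\T$ is a tangle of order
$\theta\ge10k$ in $M$, with rank function $\tau$. For $C\subseteq E$ with
$\tau(C)\le k$, let
\[
 \T_C=\{X\subseteq E-C:\lambda_{M/C}(X)<k\text{ and }\tau(X)\le4k\}.
\]

\begin{lemma}\label{lem:contract}
The family $\T_C$ is a tangle of order $k$ in $M/C$, and every $X\in\T_C$
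satisfies
\[\tau(X\cup C)\le\tau(C)+\lambda_{M/C}(X)<2k.\]
\end{lemma}
\begin{proof}
Choose $C'\in\T$ with $C\subseteq C'$ and $\lambda_M(C')=\tau(C)$. Let $(X,Y)$
be a partition of $E-C$ with $\lambda_{M/C}(X)<k$. By \eqref{eq:minor} applied
to $M/C'$, both $\lambda_M(X-C')$ and $\lambda_M(Y-C')$ are at most
$\tau(C)+\lambda_{M/C}(X)$. The sets $X-C'$, $Y-C'$, and $C'$ cover $E$, so by
symmetry we may assume that $Y-C'\notin\T$. Then its complement $X\cup C'$
belongs to $\T$. Thus $X$ satisfies the displayed inequality, while
$\tau(Y)>\theta-2k>4k$. So $X\in\T_C$ and $Y\notin\T_C$. This proves the
inequality and the first tangle axiom. The other two axioms follow from the
inequality, because $\tau(E)\ge10k$.
\end{proof}

Let $\tau_C$ be the rank function of $\T_C$. By Lemma~\ref{lem:contract},
\begin{equation}\label{eq:growth}
 \tau(C\cup Q)\le\tau(C)+\tau_C(Q)
 \quad\text{if $Q\subseteq E-C$ and $\tau_C(Q)<k$.}
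\end{equation}

We will build a set $F$ in stages. For a part $S$ of $F$, the number
$\tau_{F-S}(S)$ measures the connectivity that is left to $S$ when the rest of
$F$ is contracted. The next lemma bounds its decrease when $F$ grows.

\begin{lemma}\label{lem:cost}
Let $S\subseteq F\subseteq E$ and $Q\subseteq E-F$, where $\tau(F\cup Q)\le k$.
Then
\[
 \tau_{F-S}(S)\le\tau_{(F-S)\cup Q}(S)+\tau_F(Q)+\nu_{M/F}(Q).
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is less than $k$. Let $N=M/(F-S)$,
$r=r_N$, $A=S\cup Q$, and $E'=E-F-Q$. Choose $X,Y\subseteq E'$ such that
$S\cup X\in\T_{(F-S)\cup Q}$ attains $\tau_{(F-S)\cup Q}(S)$ and
$Q\cup Y\in\T_F$ attains $\tau_F(Q)$. These two values are
\begin{align*}
 \lambda_{N/Q}(S\cup X)&=r(A\cup X)+r(Q\cup(E'-X))-r(N)-r(Q),\\
 \lambda_{N/S}(Q\cup Y)&=r(A\cup Y)+r(S\cup(E'-Y))-r(N)-r(S).
\end{align*}
With $W=X\cap Y$, submodularity gives
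\begin{align*}
 r(A\cup X)+r(A\cup Y)&\ge r(A\cup X\cup Y)+r(A\cup W),\\
 r(Q\cup(E'-X))+r(S\cup(E'-Y))&\ge r(E'-X-Y)+r(A\cup(E'-W)),\\
 r(A\cup W)+r(A\cup(E'-W))&\ge r(N)+r(A).
\end{align*}
Adding these, we get
\[
 \lambda_N(A\cup X\cup Y)\le
 \lambda_{N/Q}(S\cup X)+\lambda_{N/S}(Q\cup Y)+r(S)+r(Q)-r(A).
\]
Here $r(S)+r(Q)-r(A)=r(Q)-r_{M/F}(Q)\le\nu_{M/F}(Q)$. By
Lemma~\ref{lem:contract}, $\tau(A\cup X\cup Y)<4k$. So $A\cup X\cup Y$ is a
member of $\T_{F-S}$ containing $S$, and the lemma follows.
\end{proof}

The following two lemmas provide the hubs and the links between them.

\begin{lemma}\label{lem:hub}
Let $F\subseteq E$ with $\tau(F)\le k$, and let $\gamma$ be an integer with
$s\le\gamma\le k/4$. Then there is $Q\subseteq E-F$ such that $(M/F)|Q$ is
connected, $\gamma\le\tau_F(Q)\le2\gamma$, and $\nu_{M/F}(Q)\le\gamma$.
\end{lemma}
\begin{proof}
Let $N=M/F$. Call a circuit of $N$ \emph{short} if it has at most $s$ elements.
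A \emph{cluster} is a component of the hypergraph on $E(N)$ formed by the short
circuits. Choose a base of each cluster, and let $J$ be the union of these
bases. Then $J$ contains no short circuit, so $\nu_N(J)<s$. Therefore every
union $X$ of clusters satisfies
\[\lambda_N(X)\le\abs J-r(N)<s.\]
If every cluster belonged to $\T_F$, then by the tangle axioms and induction so
would every union of clusters, including $E(N)$. This is impossible. So the
complement of some cluster $K$ belongs to $\T_F$, and
$\tau_F(K)>k-s\ge\gamma$.

List the short circuits in $K$ so that each after the first meets an earlier
one. The union of any initial segment is a connected restriction of $N$, and
each circuit increases $\tau_F$ by at most $s$. So one of these unions $Q'$ has
$\gamma\le\tau_F(Q')\le2\gamma$. Choose $I\subseteq Q'$ with
$\abs I=\tau_F(I)=\gamma$, and apply Lemma~\ref{lem:ears} to $N|Q'$ and $I$.
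\end{proof}

\begin{lemma}\label{lem:link}
Let $S$ and $T$ be disjoint subsets of a set $F$ with $\tau(F)\le k$. If
$\tau_{F-S}(S)\ge s$ and $\tau_{F-T}(T)\ge s$, then $M/F$ has a circuit of size
at most $s$ that is independent in both $M/(F-S)$ and $M/(F-T)$.
\end{lemma}
\begin{proof}
It is enough to find a subset of $E-F$ of size $r(M/F)+s$ that is independent in
both matroids, since such a set has nullity at least $s$ in $M/F$. Suppose that
there is none. By the matroid intersection theorem of
Edmonds~\cite{Edmonds1970}, there is a partition $(X,Y)$ of $E-F$ with
\[
 r_{M/(F-T)}(X)+r_{M/(F-S)}(Y)<r(M/F)+s.
\]
Since $r_{M/F}(X)\le r_{M/(F-T)}(X)$, it follows that
\[
 \lambda_{M/(F-S)}(X\cup S)=r_{M/F}(X)+r_{M/(F-S)}(Y)-r(M/F)<s.
\]
As $\tau_{F-S}(S)\ge s$, the set $X\cup S$ is not in $\T_{F-S}$. So
$Y\in\T_{F-S}$ and $\tau(Y)<2k$. By symmetry $\tau(X)<2k$. Then $\tau(E)<5k$, a
contradiction.
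\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Take $a$ and $b$ from Proposition~\ref{prop:web}, and let
\[
 p=a^3,\qquad q=b\binom pa,\qquad m=p+q(p+1),\qquad k=4^ms,\qquad
 c_1=10\cdot4^m.
\]
Suppose that $M$ has branch-width at least $10k$, so that $\T$ exists by
Theorem~\ref{thm:tangle}. We choose disjoint sets $A_1,\ldots,A_m$, and write
$F_j=A_1\cup\cdots\cup A_j$. The first $p$ sets are \emph{hubs}
$Q_1,\ldots,Q_p$. They are followed, for each $i=1,\ldots,q$, by one more hub
$P_i$ and then by \emph{links} $C_{ip},C_{i,p-1},\ldots,C_{i1}$, in this order.
Let $\gamma_j=4^{m-j}s$.
\begin{itemize}
\item If $A_j$ is a hub, we obtain it from Lemma~\ref{lem:hub} with $F=F_{j-1}$
and $\gamma=\gamma_j$.
\item If $A_j=C_{il}$, we obtain it from Lemma~\ref{lem:link} with $F=F_{j-1}$,
$S=Q_l$, and $T=P_i$.
\end{itemize}
We check by induction that the lemmas apply. In both cases
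$\tau_{F_{j-1}}(A_j)\le2\gamma_j$ and $\nu_{M/F_{j-1}}(A_j)\le\gamma_j$. By
\eqref{eq:growth}, $\tau(F_j)\le\sum_{i\le j}2\gamma_i\le k$. If $A_h$ is a hub
and $h\le j$, then repeated use of Lemma~\ref{lem:cost} gives
\[
 \tau_{F_j-A_h}(A_h)\ge\gamma_h-\sum_{i=h+1}^m3\gamma_i=s.
\]
So the construction can be completed.

Choose an element $x_{il}\in C_{il}$ in each link. Choose a base $B$ of $M$ that
contains every set $C_{il}-x_{il}$ and meets every $F_j$ in a base of $M|F_j$.
Then $A_1,\ldots,A_m$ is triangular, and $M[A_j]=(M/F_{j-1})|A_j$. In particular
each hub is connected, and it has at least $s\ge2$ elements.

Let $A_j=C_{il}$, and let $S$ be $Q_l$ or $P_i$. By the choice of the link,
$x_{il}$ is not spanned by $(F_j-S)-x_{il}$. The set $B-F_j$ is independent in
$M/F_j$, so contracting it does not change $M|F_j$. Hence
\begin{equation}\label{eq:attached}
 x_{il}\notin\cl\bigl((B\cup F_{j-1})-S\bigr).
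\end{equation}
Pivoting inside a hub preserves our requirements on $B$, and therefore
preserves \eqref{eq:attached}.

By \eqref{eq:attached} with $S=P_i$, the column $x_{il}$ is not a loop of
$M[P_i+x_{il}]$. So by Lemma~\ref{lem:star}, after pivoting inside $P_i$, there
are a column $g_i\in P_i$ and a set $J_i\subseteq\{1,\ldots,p\}$ of size $a$ such
that $g_i$ and $x_{il}$ have a common neighbor in $P_i$ for each $l\in J_i$. By
(P5), we can do this for all $i$ without interference. Let $Z_i$ consist of
$g_i$, these $a$ columns $x_{il}$, and one common neighbor for each of them. Some
set $J$ equals $J_i$ for $b$ values of $i$. The hubs $Q_l$ with $l\in J$ and
these $b$ sets $Z_i$ form an $(a,b)$-web, where (W3) follows from
\eqref{eq:attached} with $S=Q_l$. This contradicts Proposition~\ref{prop:web}.
\end{proof}

\section{Finding short circuits}\label{sec:girth}
We begin with the effect of contracting a random part of a base.

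\begin{lemma}\label{lem:sample}
Let $N$ be a matroid with at most $n$ elements, girth at least $g$, and a base
$B$. Let $w<g$ be a positive integer, and let $0<p,\eta<1$. Form $S\subseteq B$
by taking each element independently with probability $p$. With probability at
least
\[1-n^{2w}\exp\bigl(-\eta^2p(g-w)/2\bigr),\]
every circuit $C$ of $N/(B-S)$ with $\abs{C-B}\le w$ satisfies
$\abs{C\cap S}\ge(1-\eta)p(g-w)$.
\end{lemma}
\begin{proof}
Let $Y$ be a non-empty set of at most $w$ columns. As $Y$ is independent, the
matroid on $B$ with rank function $\rho(\cdot,Y)$ has rank $\abs Y$. If $H$ is
one of its hyperplanes, then $Y\cup(B-H)$ is dependent in $N$, and so
$\abs{B-H}\ge g-w$. The pair $(Y,H)$ is determined by the union of $Y$ with a
base of $H$, so there are at most $n^{2w}$ such pairs. By Chernoff's inequality,
with the stated probability all of them satisfy
$\abs{S-H}\ge(1-\eta)p(g-w)$.

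Now let $C$ be a circuit as in the statement, and let $Y=C-B$. Then
$Y\ne\emptyset$ and $\rho(S-C,Y)<\abs Y$. So $S-C$ lies in one of the
hyperplanes $H$ for $Y$, which means that $S-H\subseteq C$.
\end{proof}

This already gives a weak form of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:weak}
There are $\varepsilon>0$ and $c_2$ such that every $n$-element matroid in $\M$
has branch-width at most $c_2n^{1-\varepsilon}$.
\end{lemma}
\begin{proof}
Let $\varepsilon=1/(d+2)$, with $d$ as in \eqref{eq:density}. We may assume that
$n$ is large. Let $s=\lceil n^{1-\varepsilon}\rceil$. By
Proposition~\ref{prop:reduction}, it suffices to rule out a matroid $N\in\M$
with at most $n$ elements, corank at least $s$, and girth more than $s$.

Apply Lemma~\ref{lem:sample} to such an $N$ with $g=s$, $w=t$, $\eta=1/2$, and
$p=(\ln n)^2/s$. Its conclusion holds with probability $1-o(1)$, and
$\abs S\le2pn$ holds with probability at least $1/2$. Choose $S$ with both
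properties. The restriction of $N/(B-S)$ to the columns has at least $s$
elements, rank at most $\abs S$, and no circuit of size at most $t$. By
\eqref{eq:density},
\[
 n^{1-\varepsilon}\le t\bigl(2n^\varepsilon(\ln n)^2\bigr)^d.
\]
This is false for large $n$, because $1-\varepsilon>d\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $\Gamma(n)$ be the maximum of $g\nu/\abs{E(N)}$ over all $N\in\M$ with at
most $n$ elements and positive corank, where $g$ is the girth and $\nu$ is the
corank of $N$. The function $\Gamma$ is non-decreasing, and $\Gamma(1)=1$. We
must show that it is bounded. We claim that for all sufficiently large $n$,
\begin{equation}\label{eq:recursion}
 \Gamma(n')\ge(1-5/\ell)\,\Gamma(n),\qquad\text{where }
 \ell=\lceil\ln n\rceil\text{ and }n'=\ell^{\lceil7/\varepsilon\rceil}.
\end{equation}
Let $N$ attain $\gamma=\Gamma(n)\ge1$. Write $\abs{E(N)}=\sigma\nu$, so that
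$g=\gamma\sigma$, and let $\eta=1/\ell$.

We first find a number $\sigma'\le\ell^5$ and a matroid $N'\in\M$ of corank
$\nu$ such that
\begin{equation}\label{eq:sparse}
 \abs{E(N')}\le(1+2\eta)\sigma'\nu
 \quad\text{and $N'$ has girth at least }(1-2\eta)\gamma\sigma'.
\end{equation}
If $\sigma\le\ell^5$, take $N'=N$ and $\sigma'=\sigma$. Otherwise let
$\sigma'=\ell^5$, and apply Lemma~\ref{lem:sample} with $p=\sigma'/\sigma$ and
$w=\lceil\gamma\ell\rceil$. Since $w\le2\gamma\ell\le\eta g$, the conclusion of
that lemma fails with probability at most
$\exp(4\gamma\ell^2-\gamma\ell^3/4)$. By Chernoff's inequality,
$\abs S>(1+\eta)\sigma'\nu$ has probability at most $\exp(-\ell^3/3)$. Choose $S$
for which neither happens. Obtain $N'$ from $N/(B-S)$ by replacing each of the
$\nu$ columns with $\ell^4$ elements in series. Then $N'\in\M$, its corank is
$\nu$, and it has $\abs S+\eta\sigma'\nu$ elements. A circuit of $N/(B-S)$ with
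at most $w$ columns has at least $(1-\eta)^2\gamma\sigma'$ elements. A circuit
with more than $w$ columns becomes a circuit of $N'$ with at least
$w\ell^4\ge\gamma\sigma'$ elements. This proves \eqref{eq:sparse}.

Next we cut $N'$ into small parts, starting with the single part $E(N')$. While
a part $X$ has more than $n'$ elements, apply Lemmas~\ref{lem:weak}
and~\ref{lem:balanced} to $N'|X$. This splits $X$ into sets $X_1$ and $X_2$ of
size at most $\frac23\abs X$ with
\[
 \nu_{N'}(X)-\nu_{N'}(X_1)-\nu_{N'}(X_2)=\lambda_{N'|X}(X_1)
 \le c_2\abs X^{1-\varepsilon}.
\]
Charge $c_2\abs X^{-\varepsilon}$ of this loss of nullity to each element of
$X$. The parts containing a given element shrink geometrically, so its total
charge is $O((n')^{-\varepsilon})=O(\ell^{-7})$. As
$\abs{E(N')}\le2\ell^5\nu$, the total loss is at most $\eta\nu$ when $n$ is
large. Hence some final part $X$ satisfies
\[
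 \frac{\nu_{N'}(X)}{\abs X}\ge\frac{1-\eta}{(1+2\eta)\sigma'}.
\]
The girth of $N'|X$ is at least that of $N'$. Therefore
\[
 \Gamma(n')\ge\frac{(1-\eta)(1-2\eta)}{1+2\eta}\,\gamma\ge(1-5\eta)\gamma,
\]
which is \eqref{eq:recursion}.

Choose $n_0\ge e^{20}$ so that \eqref{eq:recursion} holds and $n'\le\sqrt n$ for
all $n\ge n_0$. Starting from any $n$, replace $n$ by $n'$ until the value drops
below $n_0$. At each step $\ln n$ is at least halved, so the numbers $5/\ell$
that occur sum to at most $10/\ln n_0\le1/2$. Thus $\Gamma(n)\le2\Gamma(n_0)$
for all $n$.
\end{proof}

\section{The proof}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\in\M$ have rank $r$. If $r=0$, then $\lambda_M=0$, so assume that
$r\ge1$. Let $c_3\ge1$ be a constant for Theorem~\ref{thm:girth}, and let
$s=\lceil2c_3\sqrt r\rceil$. A minor of $M$ of corank at least $s$ has a
restriction of corank exactly $s$. This restriction has at most $r+s$ elements,
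so its girth is at most
\[
 \frac{c_3(r+s)}s\le\frac{\sqrt r}2+c_3\le s.
\]
By Proposition~\ref{prop:reduction}, $M$ has branch-width at most
$c_4\sqrt r$, where $c_4=3c_1c_3$.

We show by induction on $r$ that the path-width is at most $6c_4\sqrt r$. This
is clear for $r\le1$. For $r\ge2$, apply Lemma~\ref{lem:balanced} with a base of
$M$ as $Z$. We obtain a partition $(X,Y)$ with $\lambda_M(X)\le c_4\sqrt r$ such
that $M/Y$ and $M/X$ have rank at most $2r/3$. Concatenate an optimal order for
$M/Y$ with one for $M/X$. Every initial segment is contained in $X$ or has its
complement contained in $Y$. So by \eqref{eq:minor} the width is at most
\[
 6c_4\sqrt{2r/3}+c_4\sqrt r\le6c_4\sqrt r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Every uniform, graphic, or bicircular matroid is a minor of $U_{t,2t}$,
$M(K_t)$, or $B(K_t)$, respectively, for large $t$. So if $\mathcal C$ contains
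none of the five families, then Theorem~\ref{thm:main} applies.

It remains to find matroids of linear branch-width in each family, and by
duality there are three cases. By Lemma~\ref{lem:balanced}, $U_{m,2m}$ has
branch-width at least $2m/3$. For the other two cases, let $G$ be a cubic
expander on $m$ vertices, for any large even $m$, and let $G'$ be its
$1$-subdivision. Then $G'$ is a fundamental graph of the cycle matroid of $G$
with an apex vertex added. It is also a fundamental graph of the bicircular
matroid of $G$ with a loop added at each vertex. Every partition of $V(G')$ into
two parts of size at least $\abs{V(G')}/3$ is crossed by $\Omega(m)$ edges. As
the degrees are bounded, $\Omega(m)$ of these edges form an induced matching. By
(P2) and (P3), the partition has $\lambda=\Omega(m)$ in both matroids. So both
have branch-width $\Omega(m)$, by Lemma~\ref{lem:balanced}.
\end{proof}

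\begin{proof}[Proof of Corollary~\ref{cor:field}]
Part (i) is the theorem of Geelen, Gerards, and Whittle~\cite{GGW2007}, and (ii)
follows from Corollary~\ref{cor:dichotomy}. For (iii), note that the line
$U_{2,\abs\F+2}$ is uniform and bicircular, and that neither it nor its dual is
representable over $\F$. So Corollary~\ref{cor:dichotomy} gives the upper bound.
For the lower bound, the $m\times m$ grid has fewer than $2m^2$ edges, and its
cycle matroid has branch-width $\Omega(m)$, see~\cite{RS1991,HM2007}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pivot}]
We may assume that $t\ge3$. A bipartite graph $G$ is a fundamental graph of a
binary matroid $M$. The cut-rank function of $G$ is $\lambda_M$, and every
fundamental graph of a minor of $M$ is a pivot-minor of $G$, see
Oum~\cite{Oum2005}. In particular, the linear rank-width of $G$ is the
path-width of $M$. The $1$-subdivision of $K_t$ is a fundamental graph of
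$M(K_{t+1})$ and of its dual, so neither is a minor of $M$. The other three
matroids in Theorem~\ref{thm:main}, for the parameter $t+1$, are not binary. So
that theorem applies to $M$.
\end{proof}

\end{document}
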